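\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Prob}{\operatorname{Prob}}
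\newcommand{\otm}{\otimes_{\rm min}}
\newcommand{\ota}{\otimes_{\rm alg}}
\newcommand{\rtr}{\rtimes_{\rm red}}

\title{\bf A characterization of bi-exactness for group actions on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which orthogonal representations of a countable group give bi-exact crossed products on the symmetric, full and anti-symmetric Fock spaces. Neither mixing nor weak containment in the regular representation is necessary. The same conditions are sufficient for crossed products of Araki--Woods and free Araki--Woods algebras, and we also obtain solid actions of exact groups.
\end{abstract}

\section{Introduction}

Hasegawa, Isono and Kanda \cite{HIK21} carried Ozawa's boundary amenability for wreath products \cite{Oz06,Oz09} over to creation operators. Suppose that an exact group $\Gamma$ acts on a set $X$ with finite stabilizers and finitely many orbits. They showed that the induced actions on Gaussian, free Araki--Woods and Araki--Woods algebras over $\ell^2(X)$ are solid, and that the crossed products satisfy condition (AO) with a ucp lift when $\Gamma$ is bi-exact. Their boundary consists of functions on a basis of the Fock space which $\Gamma$ permutes up to signs.

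We treat arbitrary representations, for which there is no such basis. For a unitary representation $\pi$ of a countable group $\Gamma$ on $H$, consider three conditions.
\begin{itemize}
\item[(T)] There is a ucp map $\theta\colon C^*_\lambda(\Gamma)\to\B(H)$ such that $\theta(\lambda_g)-\pi_g$ is compact for all $g\in\Gamma$.
\item[(W)] Every subgroup which preserves a nonzero finite dimensional subspace of $H$ is amenable.
\item[(HS)] Every weak operator cluster point of $\pi_g$, as $g\to\infty$, has Hilbert--Schmidt norm at most $1$.
\end{itemize}
Tempered representations ($\pi\prec\lambda$) satisfy (T) and (W), and mixing ones satisfy (W) and (HS). For an orthogonal representation the conditions refer to its complexification. Put
$$({\rm C}_{-1})={\rm (T)},\qquad ({\rm C}_{1})={\rm (T)+(W)},\qquad ({\rm C}_{0})={\rm (T)+(W)+(HS)}.$$
For $q=-1,1,0$, let $\Gamma_q(H_\R)$ be the Clifford, Gaussian and free Gaussian von Neumann algebra, respectively. Bi-exactness of von Neumann algebras is meant in the sense of Ding and Peterson \cite{DP23}.

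\begin{thm}\label{main}
Let $\pi$ be an orthogonal representation of a countable group $\Gamma$ on a separable real Hilbert space $H_\R$, and let $q\in\{-1,1,0\}$. Then $\Gamma_q(H_\R)\rtimes\Gamma$ is bi-exact if and only if $\Gamma$ is bi-exact and $\pi$ satisfies $({\rm C}_q)$.
\end{thm}

The sufficiency does not need a trace. An action $\Gamma\curvearrowright N$ is called \emph{solid} if $Q'\cap(N\rtimes\Gamma)$ is amenable for every diffuse subalgebra $Q\subset N$ with expectation.

\begin{thm}\label{suff}
Let $K$ be a standard real subspace of a separable Hilbert space $H$, let $\pi$ be a unitary representation of a countable group $\Gamma$ which preserves $K$, and put $N=\Gamma_q(K)$, where $q\in\{-1,1,0\}$.
\begin{enumerate}
\item If $\Gamma$ is exact and $\pi$ satisfies {\rm (T)}, and also {\rm (W)} when $q\neq-1$, then $\Gamma\curvearrowright N$ is solid.
\item If $\Gamma$ is bi-exact and $\pi$ satisfies $({\rm C}_q)$, then $N\rtimes\Gamma$ satisfies condition $({\rm AO})^+$. In particular it is bi-exact and solid.
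\end{enumerate}
\end{thm}

The representations in \cite{HIK21} are tempered and mixing, so Theorem \ref{suff} contains the solidity and the (non-relative) condition (AO) proved there for the three Fock spaces. The closest later results are the following. Ding and Peterson \cite[Section 8]{DP23} found an obstruction: a non-tempered representation of infinite multiplicity can give a solid Gaussian crossed product which is not bi-exact. Deprez \cite{De20} and Wang \cite{Wa26} characterized bi-exactness of generalized wreath products with amenable lamps; this includes the case $q=1$, $H=\ell^2(X)$ of Theorem \ref{main}. Further comparisons are in Remark \ref{final}.

The article is arranged as follows.
\begin{itemize}
\item (Section \ref{states}) For exact groups, (T) and (W) imply amenability of the action on the state space of $\B(H)$. The main step is a dichotomy for equivariant fields of subspaces.
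\item (Section \ref{fock}) We obtain a version of condition (AO) on the Fock space itself.
\item (Sections \ref{rigid} and \ref{nec}) We prove Theorem \ref{suff} and the converse in Theorem \ref{main}.
\item (Section \ref{examples}) We give examples, including bi-exact ones from non-tempered representations.
\end{itemize}

\section{Preliminaries}

Groups are countable, and inner products are linear in the first variable.

\subsection{Amenable actions and bi-exactness}

A compact $\Gamma$-space $Y$ is \emph{amenable} if there are continuous maps $m_i\colon Y\to\Prob(\Gamma)$ with $\|m_i(gy)-gm_i(y)\|_1\to0$ uniformly in $y$, for each $g$. A nonsingular action on a standard probability space is \emph{amenable} if the same holds with Borel maps and convergence in measure. We use the following facts.
\begin{itemize}
\item A compact metrizable $\Gamma$-space is amenable if and only if it is amenable for every quasi-invariant probability measure \cite[Theorem 3.3.7]{ADR00}.
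\item An exact group acts amenably on $\beta\Gamma$. A bi-exact group is exact, and $\Gamma\times\Gamma$ acts amenably on $\beta\Gamma\setminus\Gamma$ \cite[Chapters 5 and 15]{BO08}.
\item If $\Gamma$ acts on a unital nuclear C$^*$-algebra, amenably on the spectrum of a unital central subalgebra, then the full and reduced crossed products agree and are nuclear \cite[Theorem 4.3.4]{BO08}.
\item For ucp maps from a separable C$^*$-algebra into a quotient C$^*$-algebra, nuclear maps have ucp lifts (Choi--Effros), and point-norm limits of liftable maps are liftable (Arveson) \cite[Appendix C]{BO08}.
\end{itemize}

A von Neumann algebra $M$ satisfies $({\rm AO})^+$ if it has a weakly dense, locally reflexive, unital C$^*$-subalgebra $M_0$ and a ucp map $\Theta\colon M_0\otm JM_0J\to\B(L^2M)$ with $\Theta(a\otimes b)-ab$ compact for all $a,b$. The following is proved in \cite{DP23}: $({\rm AO})^+$ implies bi-exactness; bi-exactness implies solidity and passes to subalgebras with expectation; and $L\Gamma$ is bi-exact exactly when $\Gamma$ is. The definition itself is recalled in Section \ref{nec}.

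\subsection{Fock spaces and their von Neumann algebras}

Let $\Pi_n$ be the projection of $H^{\otimes n}$ onto the symmetric tensors, all tensors, or the anti-symmetric tensors, according as $q=1,0,-1$. Put $\cF=\cF_q(H)=\bigoplus_{n\ge0}\Pi_nH^{\otimes n}$, with vacuum $\Omega$. For $\zeta$ in the $n$-th level,
$$\ell(\xi)\zeta=c_n\Pi_{n+1}(\xi\otimes\zeta),\qquad r(\xi)\zeta=c_n\Pi_{n+1}(\zeta\otimes\xi),$$
where $c_n=1$ if $q=0$ and $c_n=\sqrt{n+1}$ otherwise. Put $s(\xi)=\ell(\xi)+\ell(\xi)^*$. Let $P_n$ be the projection onto the levels $\le n$.

A closed real subspace $K\subset H$ is \emph{standard} if $K\cap\ri K=0$ and $K+\ri K$ is dense. The algebra $N=\Gamma_q(K)$ is generated by $e^{\ri s(\xi)}$, $\xi\in K$. The tracial case is $K=H_\R\subset H_\R\otimes\C$. The vacuum is cyclic and separating, the modular operator $\Delta$ preserves the levels, and the modular conjugation satisfies $J\ell(\xi)J=r(I\xi)$ for an anti-unitary involution $I$ of $H$; see \cite{EO73,Sh97} and \cite[Subsection 2.4]{HIK21}. If $\pi$ preserves $K$, then $U_g=\bigoplus_n\pi_g^{\otimes n}$ commutes with $J$ and $\Delta$, and $\alpha_g=\Ad U_g$ is the action on $N$.

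Fix a countable dense $\pi$-invariant additive subgroup $K_0\subset K$. Let $A\subset N$ be the unital C$^*$-algebra generated by $s(\xi)$, $\xi\in K_0$, if $q\ne1$, and by $e^{\ri s(\xi)}$, $\xi\in K_0$, if $q=1$. Put $\cA=A$ if $q=\pm1$, and $\cA=\mathrm C^*(1,\ell(H))\supset A$ if $q=0$. Then $\cA$ is nuclear: it is a Clifford algebra, a quotient of a twisted group algebra of an abelian group, or a Cuntz--Toeplitz algebra. Hence $A$ is exact. Write $A_r=JAJ$ and $\cA_r=J\cA J$. The algebras $\cA$ and $\cA_r$ commute if $q=\pm1$, while for $q=0$,
\begin{equation}\label{comm}
[\ell(\xi),r(\eta)]=0,\qquad[\ell(\xi)^*,r(\eta)]=\langle\eta,\xi\rangle P_0 .
\end{equation}
For $q=1$ we have $r=\ell$ and $\|s(\xi)^kP_n\|\le(2\|\xi\|)^k\sqrt{(n+k)!/n!}$. Therefore
\begin{equation}\label{series}
e^{\ri ts(\xi)}P_n=\sum_{k\ge0}\frac{(\ri t)^k}{k!}s(\xi)^kP_n\quad\text{in norm, locally uniformly in }t.
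\end{equation}

The standard representation of $N\rtimes\Gamma$ is on $\cF\otimes\ell^2(\Gamma)$. The left and right actions are given by
\begin{equation}\label{std}
\Phi(a)=a\otimes1,\qquad\Phi(b)=\sum_h\alpha_h(b)\otimes e_{h,h},\qquad\Phi(g,k)=U_g\otimes\lambda_g\rho_k
\end{equation}
for $a\in N$, $b\in N'$ and $g,k\in\Gamma$.

\subsection{A gluing lemma}

\begin{lem}\label{glue}
Let $C_0$ be a dense unital $*$-subalgebra of a separable C$^*$-algebra $C$. Let $R_n\uparrow1$ be projections on a Hilbert space $L$, let $\cJ$ be the norm closure of $\bigcup_nR_n\B(L)R_n$, and let $\sigma\colon C_0\to\rM(\cJ)\subset\B(L)$ be a unital $*$-homomorphism. Suppose that $\theta_1,\theta_2\colon C\to\B(L)$ are ucp maps with
$$\theta_1(x)-\sigma(x)\in\cJ,\qquad R_n(\theta_2(x)-\sigma(x))R_n\in\K(L)\qquad(x\in C_0,\ n\ge1).$$
Then there is a ucp map $\theta\colon C\to\B(L)$ with $\theta(x)-\sigma(x)\in\K(L)$ for all $x\in C_0$.
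\end{lem}
\begin{proof}
Take an approximate unit $(e_i)$ of $\cJ$ in the convex hull of $\{R_n\}$ which is quasi-central in $\rM(\cJ)$. The maps
$$x\mapsto(1-e_i)^{1/2}\theta_1(x)(1-e_i)^{1/2}+e_i^{1/2}\theta_2(x)e_i^{1/2}$$
are ucp, and converge to $\sigma(x)$ in the Calkin algebra for $x\in C_0$. They therefore converge there for all $x\in C$, and Arveson's theorem lifts the limit.
\end{proof}

\section{Amenability for groups acting on state spaces}\label{states}

A state on $\B(H)$ is \emph{singular} if it vanishes on $\K(H)$. This section is devoted to the following theorem.

\begin{thm}\label{amen}
Assume that $\Gamma$ is exact and that $\pi$ satisfies {\rm (T)}. Then $\Gamma$ acts amenably on the space of singular states of $\B(H)$. If $\pi$ also satisfies {\rm (W)}, then $\Gamma$ acts amenably on the space of all states.
\end{thm}

\subsection{Equivariant fields of subspaces}

Let $\Gamma\curvearrowright(Y,\nu)$ be a nonsingular action on a standard probability space. For a Borel field $T$ of operators on $H$, put
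$$\nabla_gT(y)=\pi_g^*T(gy)\pi_g-T(y).$$
The field is \emph{equivariant} if $\nabla_gT=0$ for all $g$. A \emph{density} is a positive operator of trace one. Fields of densities $\varrho_n$ are \emph{asymptotically equivariant} if $\|\nabla_g\varrho_n\|_1\to0$ in measure for all $g$. The next result holds for every group and every unitary representation.

\begin{prop}\label{dich}
Let $V$ be an equivariant field of projections of finite rank $d\ge1$ such that $V_*\nu$ has no atoms. Then on some non-null invariant subset of $Y$ there are asymptotically equivariant fields of densities $\varrho_n$ with $\varrho_nV=0$.
\end{prop}
\begin{proof}
Suppose not, and put $Q=1-V\ne0$. We may assume that each $d(g\nu)/d\nu$ is bounded: replace $\nu$ by $\sum_{k\ge1}2^{-k}\chi^{*k}*\nu$, where $\chi\in\Prob(\Gamma)$ has full support. Put $\nu_g=\min(\nu,g^{-1}\nu)$. This measure is equivalent to $\nu$, and $g\nu_g=\nu_{g^{-1}}$.

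\medskip\noindent\textbf{Claim 1.} \emph{There are a non-null set $X\subset Y$, a finite rank projection $p_0$ with $\|(1-p_0)V\|\le1/2$ on $X$, a finite symmetric set $E\ni e$ in $\Gamma$, and $c>0$ such that}
\begin{equation}\label{iso}
\sum_{g\in E}\int_{X\cap g^{-1}X}\|\nabla_gT\|_1\,d\nu_g\ge c\int_X\|T\|_1\,d\nu
\end{equation}
\emph{for every integrable field $T=QTQ$ of positive trace class operators on $X$.}

\medskip
We use an exhaustion in the style of \cite{CFW81}. Assume that the claim fails, and fix $E$ and $\varepsilon>0$. Choose $p_0$ so that $X_0=\{\|(1-p_0)V\|\le1/2\}$ has measure at least $1-\varepsilon$. Every non-null $X\subset X_0$ carries a field $T$ violating \eqref{iso} with $c=\varepsilon$. Put $f=\|T\|_1$ and $T_t=1_{\{f>t\}}T/f$. Pointwise,
$$\int_0^\infty\|T_t\|_1\,dt=f,\qquad\int_0^\infty\|\nabla_gT_t\|_1\,dt\le3\|\nabla_gT\|_1 .$$
So there are a non-null set $X'\subset X$ and a field of densities $\varrho=Q\varrho Q$ on $X'$ such that, for $1_{X'}\varrho$, the left side of \eqref{iso} is less than $3\varepsilon\nu(X')$.

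Remove $X'$ and repeat. After countably many (possibly transfinite) steps, $X_0$ is partitioned up to a null set, and the pieces define a field $\varrho$ on $X_0$. Charge each pair $(y,gy)$ in $X_0$ to the first piece containing one of its two points. If the other point is in a later piece, then $\|\nabla_g\varrho(y)\|_1\le2$, whereas the pair contributed $1$ at that step. Hence
$$\sum_{g\in E}\int_{X_0\cap g^{-1}X_0}\|\nabla_g\varrho\|_1\,d\nu_g\le6\varepsilon.$$
Extend $\varrho$ to $Y$ by any densities supported under $Q$. The remaining pairs have $\nu_g$-measure at most $2\varepsilon$ for each $g$. Letting $E\uparrow\Gamma$ and $\varepsilon\to0$ contradicts our standing assumption. This proves Claim 1.

Let $\mu$ be the normalized restriction of $\nu$ to $X$. Consider the Markov chain $x_n=g_nx_{n-1}$ on $X$ which, at $x$, chooses $g\in E$ with probability $\frac1{2|E|}1_X(gx)\frac{d\nu_g}{d\nu}(x)$, and chooses $e$ with the remaining probability. It is reversible for $\mu$ and stays put with probability at least $1/2$. Put $\gamma_n=g_n\cdots g_1\in E^n$ and
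$$(\cM T)(x)=\E_x[\pi_{g_1}^*T(x_1)\pi_{g_1}].$$
This is a positive self-adjoint contraction on the square integrable fields of Hilbert--Schmidt operators, and
$$\langle(1-\cM)T,T\rangle=\frac1{4|E|\nu(X)}\sum_{g\in E}\int_{X\cap g^{-1}X}\|\nabla_gT\|_2^2\,d\nu_g .$$
It commutes with left and right multiplication by $V$. Apply \eqref{iso} to $T^*T$, and use
$$\|\nabla_g(T^*T)(y)\|_1\le\|\nabla_gT(y)\|_2\,(\|T(y)\|_2+\|T(gy)\|_2)$$
together with the Cauchy--Schwarz inequality. We find $0<\kappa<1$ such that $\cM$ has norm at most $\kappa$ on the fields with $T=QTQ$.

Equip the projections of rank $d$ with the operator norm. This is a separable metric space on which $\Gamma$ acts isometrically. Write $B(v,t)$ for its closed balls and $\beta=V_*\nu$.

\medskip\noindent\textbf{Claim 2.} \emph{The following invariant set has positive $\beta$-measure:}
$$Z=\Big\{v\ \Big|\ \limsup_k\ \tfrac1k\log\frac1{\beta(B(v,5^{-k}))}<\infty\Big\}.$$

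Invariance follows from the boundedness of the Radon--Nikodym derivatives. Below, $C$ denotes constants independent of $n$. Let $p_n$ be the projection onto the span of $\pi(E^n)p_0H$, so that $\rk p_n\le C|E|^n$. The field $T_n=\cM^n(p_0)$ satisfies
$$0\le T_n\le p_n,\qquad VT_nV\ge\tfrac34V,\qquad QT_nQ=\cM^n(Qp_0Q).$$
For a unit vector $\xi\in V(x)H$, solve $VT_n\xi'=\xi$ with $\xi'\in V(x)H$ and $\|\xi'\|\le4/3$. Then $T_n\xi'\in p_nH$ and
$$\|\xi-T_n\xi'\|=\|QT_n\xi'\|\le\tfrac43\|QT_nQ\|^{1/2}.$$
Consequently
\begin{equation}\label{tail}
\int\|(1-p_n)V\|^2\,d\mu\le2\int\|QT_nQ\|_2\,d\mu\le C\kappa^n .
\end{equation}
Fix an integer $L$ with $\kappa^L|E|\le\kappa$. Start the chain with distribution $\mu$, and put $\gamma=\gamma_{Ln}$. Then
\begin{equation}\label{mix}
\E\|p_n\pi_\gamma Q(x_0)p_n\|_2^2=\langle\cM^{Ln}(Qp_nQ),Qp_nQ\rangle\le\kappa^{Ln}\rk p_n\le C\kappa^n .
\end{equation}
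Since $\pi_\gamma V(x_0)=V(x_{Ln})\pi_\gamma$, we also have
$$\|V(x_0)-\pi_\gamma^*p_n\pi_\gamma p_n\|\le\|(1-p_n)V(x_{Ln})\|+\|(1-p_n)V(x_0)\|+\|p_n\pi_\gamma Q(x_0)p_n\| .$$
By \eqref{tail} and \eqref{mix}, the left side exceeds $\kappa^{n/4}$ with probability at most $C\kappa^{n/2}$. There are at most $|E|^{Ln}$ values of $\gamma$. So $V_*\mu$ is carried, up to mass $C\kappa^{n/2}$, by $|E|^{Ln}$ sets of diameter at most $2\kappa^{n/4}$. Those of $\beta$-measure below $n^{-2}|E|^{-Ln}$ have total $\beta$-measure at most $n^{-2}$. By the Borel--Cantelli lemma, for almost every $x\in X$,
$$\beta(B(V(x),2\kappa^{n/4}))\ge n^{-2}|E|^{-Ln}\quad\text{for all large }n.$$
This proves Claim 2.

For $v\in Z$, let $\beta_{v,k}$ be the normalized restriction of $\beta$ to $B(v,5^{-k})$. Call $k$ \emph{$D$-doubling} for $v$ if $\beta(B(v,5^{1-k}))\le D\beta(B(v,5^{-k}))$. Telescoping shows that the other $k$ form a set of upper density $O_v(1/\log D)$. By the $5r$-covering lemma \cite[Theorem 1.2]{He01}, the maximal operator over $D$-doubling scales is of weak type $(1,1)$. Bounded continuous functions are dense in $L^1(\beta)$. Hence, for bounded Borel $f$ and almost every $v\in Z$, the integrals $\int|f-f(v)|\,d\beta_{v,k}$ tend to $0$ along the $D$-doubling scales. Letting $D\to\infty$, their Ces\`aro means tend to $0$.

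For $f=d(g^{-1}\beta)/d\beta$, the total variation norm satisfies
$$\|g^{-1}\beta_{gv,k}-\beta_{v,k}\|\le\frac2{f(v)}\int|f-f(v)|\,d\beta_{v,k}.$$
As $\beta$ has no atoms, $\Tr((1-v)w)>0$ for $\beta$-almost all $w$. Thus
$$\varrho_n(y)=\frac1n\sum_{k=1}^n\int\frac{(1-v)w(1-v)}{\Tr((1-v)w)}\,d\beta_{v,k}(w),\qquad v=V(y),$$
defines asymptotically equivariant fields of densities on $V^{-1}(Z)$ with $\varrho_nV=0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{amen}}

Extend the map $\theta$ in (T) to a ucp map on $\B(\ell^2(\Gamma))$. Modulo compact operators, each $\lambda_g$ is in its multiplicative domain. So $\theta(g\cdot f)-\pi_g\theta(f)\pi_g^*$ is compact for $f\in\ell^\infty(\Gamma)$.

Fix a finite set $E\subset\Gamma$ and $\varepsilon>0$. Exactness gives a finitely supported family $(f_t)_{t\in\Gamma}$ in $\ell^\infty(\Gamma)_+$ with $\sum_tf_t=1$ and $\sum_t|f_{gt}-g\cdot f_t|\le\varepsilon$ for $g\in E$. For a state $\phi$, put $m(\phi)(t)=\phi(\theta(f_t))$. There are finitely many compact operators $k_j$, independent of $\phi$, such that
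\begin{equation}\label{sing}
\|m(g\phi)-gm(\phi)\|_1\le\varepsilon+\sum_j|\phi(k_j)|\qquad(g\in E).
\end{equation}
This proves the first assertion.

Now assume (W). Let $D\subset\B(H)$ be a separable unital invariant C$^*$-algebra which contains $\K(H)$ and the operators $\theta(f_t)$ for a sequence $E\uparrow\Gamma$, $\varepsilon\to0$. It suffices to prove amenability on the state space of $D$, which is metrizable. By \eqref{sing}, we have the following criterion.
\begin{itemize}
\item[$(*)$] A nonsingular action is amenable if it carries fields $\phi_n$ of states on $D$ such that $\|\phi_n(gy)-g\phi_n(y)\|\to0$ and $\phi_n(y)(p)\to0$ in measure, for all $g\in\Gamma$ and all finite rank projections $p$.
\end{itemize}

Suppose that the action is not amenable for some quasi-invariant measure $\nu$. A countable union of amenable invariant sets is amenable. So there is a non-null invariant set $Y$ of states with no amenable non-null invariant subset. By $(*)$, applied to normalized singular parts, almost every $y\in Y$ is given by a density. Its top spectral projection is an equivariant field of nonzero finite rank projections.

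Equivariant fields of finite rank projections on $Y$ are closed under joins. Choose an increasing sequence $V_n$ of them, everywhere nonzero, along which $\int\arctan(\rk V_n)\,d\nu$ tends to its supremum. By $(*)$, applied to $V_n/\rk V_n$, the ranks stay bounded almost everywhere. Hence $V=\bigvee_nV_n$ is the largest such field. Shrinking $Y$, we assume that its rank is constant.

If $V_*\nu$ has an atom $v$, then its stabilizer $\Sigma$ is amenable by (W). The set $V^{-1}(\Gamma v)$ maps equivariantly to $\Gamma/\Sigma$, so it is amenable, which is impossible.

Otherwise Proposition \ref{dich} gives fields $\varrho_n$ on a non-null invariant set $Y'\subset Y$. Any weak$^*$ cluster point $\varrho$ in $L^1(Y',\K(H))^*$ is an equivariant field of positive trace class operators with $\varrho V=0$. By maximality of $V$, its spectral projections away from $0$ vanish, so $\varrho=0$. Thus $\int_{Y'}\Tr(\varrho_np)\,d\nu\to0$ for every finite rank projection $p$. By $(*)$, $Y'$ is amenable, which is again impossible. \qed

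\section{Condition (AO) on Fock spaces}\label{fock}

Keep the setting of Theorem \ref{suff}. Using the diagonal action, put
$$B_0=(A\ota A_r)\rtimes_{\rm alg}\Gamma\ \subset\ B=(A\otm A_r)\rtr\Gamma,$$
and define $\sigma\colon B_0\to\B(\cF)$ by $\sigma((a\otimes b)u_g)=abU_g$.

\begin{thm}\label{fockAO}
Assume that $\Gamma$ is exact and that $\pi$ satisfies {\rm (T)}, and also {\rm (W)} when $q\ne-1$. Then there is a ucp map $\theta\colon B\to\B(\cF)$ with $\theta(x)-\sigma(x)$ compact for all $x\in B_0$.
\end{thm}

Let $\cJ$ be the closure of $\bigcup_nP_n\B(\cF)P_n$. The algebras $\cA,\cA_r$ and the unitaries $U_g$ lie in $\rM(\cJ)$; for $q=1$ this follows from \eqref{series}. So the theorem follows from Lemma \ref{glue} and the next two lemmas, in which we keep its assumptions.

\subsection{The case of many particles}

We use the asymptotic commutativity of mean field observables, familiar from statistical mechanics \cite{RW89}. The symbol $T_i$ denotes $T$ acting on the $i$-th tensor leg.

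\begin{lem}\label{many}
There is a ucp map $\theta_1\colon B\to\B(\cF)$ with $\theta_1(x)-\sigma(x)\in\cJ$ for $x\in B_0$.
\end{lem}
\begin{proof}
We may assume $1\notin\cJ$. For $T\in\B(H)$, let $T^\av$ be $\frac1n\sum_iT_i$ on the $n$-th level, and $0$ on $\Omega$. On the $n$-th level, the commutator of two such operators has norm $O(1/n)$. The commutators of $T^\av$ with $\ell(\xi)$, $r(\xi)$ and their adjoints have norm $O(c_n/n)$ there. So all these commutators belong to $\cJ$.

For $q=1$, the finite particle vectors form a core for $s=s(\xi)$ which $T^\av$ preserves. Hence
$$[T^\av,e^{\ri s}]=\ri\int_0^1e^{\ri(1-t)s}[T^\av,s]e^{\ri ts}\,dt .$$
By \eqref{series} the integrand is norm continuous with values in $\cJ$, so this commutator is in $\cJ$ as well.

Thus in $\rM(\cJ)/\cJ$ the operators $T^\av$ generate an abelian algebra $C(Z)$, and the images of $\cA$, $\cA_r$ and $C(Z)$ commute with each other, by \eqref{comm}. The equivariant ucp map $T\mapsto T^\av+\cJ$ induces a continuous equivariant map from $Z$ to the state space of $\B(H)$. If $q=-1$, its values are singular, since $\sum_ip_i\le\rk p$ on anti-symmetric tensors for every projection $p$. By Theorem \ref{amen}, $Z$ is amenable in all cases.

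We get a $*$-homomorphism from the nuclear algebra $(\cA\otm\cA_r\otm C(Z))\rtr\Gamma$ into $\rM(\cJ)/\cJ$. Restrict it to $B$ and apply the Choi--Effros theorem.
\end{proof}

\subsection{The case of boundedly many particles}

The weights below play the role of the normalized length functions of \cite{Oz06,HIK21}. They are attached to a filtration of $H$ instead of a basis.

\begin{lem}\label{few}
There is a ucp map $\theta_2\colon B\to\B(\cF)$ such that $P_n(\theta_2(x)-\sigma(x))P_n$ is compact for all $x\in B_0$ and all $n$.
\end{lem}
\begin{proof}
Apply Stinespring's theorem to the map in (T). We obtain a representation $\pi'\prec\lambda$ on a Hilbert space $R$ and an isometry $S\colon H\to R$ with $S\pi_g-\pi'_gS$ compact for all $g$.

Take finite symmetric sets $E_k\uparrow\Gamma$. Choose finite rank projections $0=p_0\le p_1\le\cdots\uparrow1$ with $\pi(E_k)p_{k-1}H\subset p_kH$, and put $H_k=(p_k-p_{k-1})H$. Then each $\pi_g$ is a band matrix with respect to $H=\bigoplus_{k\ge1}H_k$. For $1\le i\le n$, let $w_i$ be the operator on $H^{\otimes n}$ which acts on $H_{k_1}\otimes\cdots\otimes H_{k_n}$ as the scalar
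$$\Big(\frac{k_i}{k_1+\cdots+k_n}\Big)^{1/2}.$$
Then $\sum_iw_i^2=1$. Write $L_\xi\zeta=\xi\otimes\zeta$. For fixed $n$, the following operators on $H^{\otimes n}$ are compact:
\begin{enumerate}
\item[(a)] $[w_i,\pi_g^{\otimes n}]$ for $g\in\Gamma$;
\item[(b)] $T_iw_i$, for every compact operator $T$ defined on $H$;
\item[(c)] $w_1L_\xi$ and $w_{i+1}L_\xi-L_\xi w_i$ for $\xi\in H$, and their analogues for tensoring on the right.
\end{enumerate}
Indeed, the blocks are finite dimensional. For (a), $\pi_g^{\otimes n}$ is a finite sum of operators each shifting $(k_1,\dots,k_n)$ by a fixed vector, and such a shift changes $w_i$ by $o(1)$ as $\sum_jk_j\to\infty$. For (b) and (c), it suffices to take $T=p_k$ and $\xi\in H_k$. The relevant scalars then tend to $0$ as $\sum_jk_j\to\infty$.

Define $V_n=\sum_iS_iw_i\colon H^{\otimes n}\to(H\oplus R)^{\otimes n}$ for $n\ge1$, and $V_0=0$. The summands have orthogonal ranges, so $V_n$ is an isometry for $n\geq1$. It commutes with permutations of the legs. Hence $V=\bigoplus_nV_n$ maps $\cF$ into the subspace $\cL\subset\cF_q(H\oplus R)$ of tensors with exactly one leg in $R$, and $V^*V=1-P_0$.

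We mark operators on $\cF_q(H\oplus R)$ with a tilde. Those coming from $\xi\in H$ and from $\pi\oplus\pi'$ preserve $\cL$. By (a) and (b), $(\tilde U_gV-VU_g)P_n$ is compact. Moreover,
\begin{align*}
V_{n+1}L_\xi-\tilde L_\xi V_n&=S_1w_1L_\xi+\sum_iS_{i+1}(w_{i+1}L_\xi-L_\xi w_i),\\
V_nL_\xi^*-\tilde L_\xi^*V_{n+1}&=\sum_iS_i(w_iL_\xi^*-L_\xi^*w_{i+1}).
\end{align*}
These are compact by (c), and the same holds on the right. Therefore $(\tilde yV-Vy)P_n$ is compact for every polynomial $y$ in the left and right creation operators and their adjoints. By \eqref{series}, this also holds for $y=e^{\ri s(\xi)}$ when $q=1$.

If $q=0$, then $\cL=\cF\otimes R\otimes\cF$, with left creations acting on the first factor and right creations on the last. If $q=\pm1$, then $\zeta\otimes\chi\mapsto\tilde r(\chi)\zeta$ identifies $\cF\otimes R$ with $\cL$, and $\tilde\ell(\xi)=\ell(\xi)\otimes1$, $\tilde r(\xi)=q\,r(\xi)\otimes1$. The sign is implemented by the parity operator, and $A$ is nuclear in this case. So in all cases $\cL$ is the tensor product of $\pi'$ with a covariant representation of $(A\otm A_r,\Gamma)$. By Fell's absorption principle, it defines a representation $\tilde\sigma$ of $B$.

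The condition $(\tilde\sigma(x)V-V\sigma(x))\cJ\subset\K(\cF,\cL)$ is stable under products, because $\sigma(B_0)\subset\rM(\cJ)$. It is also stable under norm limits within $A$ and within $A_r$. So it holds on $B_0$. We can take $\theta_2(x)=V^*\tilde\sigma(x)V+\omega(x)P_0$, where $\omega$ is any state on $B$.
\end{proof}

\section{Application to rigidity of crossed products}\label{rigid}

Put $M=N\rtimes\Gamma$, $M_0=A\rtr\Gamma$ and
$$C=M_0\otm JM_0J=(A\otm A_r)\rtr(\Gamma\times\Gamma).$$
Let $C_0=(A\ota A_r)\rtimes_{\rm alg}(\Gamma\times\Gamma)$. Formula \eqref{std} defines the multiplication map $\Phi\colon C_0\to\B(\cF\otimes\ell^2(\Gamma))$. We view operators on this space as $\Gamma\times\Gamma$ matrices over $\B(\cF)$.

\subsection{Solid actions}

\begin{lem}\label{entries}
Under the assumptions of Theorem \ref{fockAO}, there is a ucp map $\Theta_2\colon C\to\B(\cF\otimes\ell^2(\Gamma))$ such that all entries of $\Theta_2(x)-\Phi(x)$ are compact for $x\in C_0$.
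\end{lem}
\begin{proof}
Represent $B$ on $\cF\otimes\cF\otimes\ell^2(\Gamma)$, with $u_g=U_g\otimes U_g\otimes\lambda_g$. Formula \eqref{std}, with $u_g$ in place of $U_g$, defines a representation $\iota$ of $C_0$ by matrices over $B_0$. Applying $\sigma$ to the entries of $\iota(x)$ gives $\Phi(x)$.

Conjugation by $\sum_h1\otimes U_h^*\otimes1\otimes e_{h,h}$ turns $\iota(a\otimes b)$ into $a\otimes b\otimes1\otimes1$, and $\iota(g,k)$ into $U_g\otimes U_k\otimes\lambda_g\otimes\lambda_g\rho_k$. The last two legs carry the regular representation of $\Gamma\times\Gamma$. Hence $\iota$ extends to $C$. Apply the map $\theta$ of Theorem \ref{fockAO} to the entries of $\iota(x)$. This is ucp on every finite corner, so it defines the required ucp map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}, item 1]
We follow Ozawa's argument \cite{Oz04,Oz06}. Let $Q\subset N$ be diffuse with expectation. It has a faithful normal state whose centralizer contains a diffuse abelian subalgebra $Q_0$ \cite[Lemma 2.1]{HU16}. Extend this state to $M$ through the expectations. Both $Q'\cap M$ and $P=Q_0'\cap M$ are invariant under the modular group, so it suffices to show that $P$ is amenable.

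Average $\Ad u$ over the unitaries $u\in Q_0$ with an invariant mean. This gives an $M'$-bimodular ucp map $\mathcal E$ on $\B(L^2M)$ whose restriction to $M$ is the state preserving expectation $E_P$. Since $Q_0\subset\B(\cF)\otimes1$, the map $\mathcal E$ acts entrywise. It kills compact entries, because no nonzero compact operator commutes with $Q_0$. Thus $\mathcal E\Theta_2(a\otimes b)=E_P(a)b$ for $a\in M_0$ and $b\in JM_0J$.

Extend $\mathcal E\Theta_2$ to a ucp map on $\B(L^2M)\otm JM_0J$. The second factor is in its multiplicative domain, so the extension maps $\B(L^2M)\otimes1$ into $M$. As $M_0$ is exact, $E_P\colon M_0\to P$ is nuclear. By local reflexivity its normal extension is weakly nuclear, so $P$ is amenable.
\end{proof}

\subsection{Condition (AO)}

Only the free case requires an extra argument when the group variable tends to infinity.

\begin{lem}\label{HSlem}
Let $q=0$ and assume {\rm (HS)}. Then for $x=\sum_ia_i\otimes b_i\in A\ota A_r$,
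$$\limsup_{h\to\infty}\Big\|\sum_ia_i\alpha_h(b_i)\Big\|\le\|x\|_{\min}.$$
\end{lem}
\begin{proof}
Fix a free ultrafilter $\omega$ on $\Gamma$, and let $T$ be the weak limit of $\pi_h$ along $\omega$. On the Hilbert space ultrapower $\cF_\omega$, represent $a\in\cA$ by the constant family and $b\in\cA_r$ by $b^\omega=(\alpha_h(b))_h$. We must show that the resulting representation of $A\ota A_r$ is min-bounded. By \eqref{comm},
$$[\ell(\xi),r(\eta)^\omega]=0,\qquad[\ell(\xi)^*,r(\eta)^\omega]=\langle T\eta,\xi\rangle P_0,$$
where $P_0$ still has rank one. Let $L$ be the closed span of the vectors
$$\ell(\xi_1)\cdots\ell(\xi_m)\,r(\eta_1)^\omega\cdots r(\eta_n)^\omega\,\Omega\qquad(m,n\ge0).$$
By the above relations, $L$ reduces $\cA$ and $\cA_r^\omega$. These nuclear algebras commute on $L^\perp$, so the representation on $L^\perp$ is min-bounded.

The vector $\Omega$ is cyclic in $L$ for $A\ota A_r$. Indeed, the vectors with $m=0$ lie in the closure of $A_r^\omega\Omega$, and one proceeds by induction on $m$, using $\ell(\xi)=s(\xi)-\ell(\xi)^*$ for $\xi\in K$. So it remains to bound the vacuum state, which is
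\begin{equation}\label{psi}
\psi(a\otimes b)=\lim_{h\to\omega}\langle U_hb\Omega,a^*\Omega\rangle=\sum_{k\ge0}\langle T^{\otimes k}b\Omega,a^*\Omega\rangle .
\end{equation}
Here $T^{\otimes k}$ is extended by zero outside the $k$-th level. It commutes with $\Delta$, so the $k$-th term equals
$$\psi_k(a\otimes b)=\langle T^{\otimes k}\Delta^{-1/4}b\Omega,\,J\Delta^{1/4}a\Omega\rangle .$$
The bilinear form $(\zeta,\zeta')\mapsto\langle T^{\otimes k}\zeta',J\zeta\rangle$ defines a functional on $\cF\otimes\cF$ of norm $\|T\|_2^k\le1$. The modular operator of $N\mathbin{\overline\otimes}N'$ is $\Delta\otimes\Delta^{-1}$, whence $\|(\Delta\otimes\Delta^{-1})^{1/4}x(\Omega\otimes\Omega)\|\le\|x\|_{\min}$. Therefore $|\psi_k(x)|\le\|x\|_{\min}$.

If $x$ is a polynomial of degree at most $n$ in the generators, then $\psi_k(x)=0$ for $k>n$, and so $|\psi(x)|\le(n+1)\|x\|_{\min}$. The power trick of \cite{CHH88} removes the factor $n+1$:
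$$|\psi(x)|^2\le\psi((x^*x)^m)^{1/m}\le(2mn+1)^{1/m}\|x\|_{\min}^2\longrightarrow\|x\|_{\min}^2\qquad(m\to\infty).$$
The conclusion follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}, item 2]
If $\Gamma$ is finite, Lemma \ref{entries} already gives $({\rm AO})^+$. Assume that $\Gamma$ is infinite, and put $\cJ'=\B(\cF)\otm\K(\ell^2(\Gamma))$.

Use \eqref{std} also for $a\in\cA$ and $b\in\cA_r$. Let $\cD\subset\ell^\infty(\Gamma,\B(\cF))$ be the C$^*$-algebra generated by $\Phi(\cA)$, $\Phi(\cA_r)$, $1\otimes\ell^\infty(\Gamma)$ and $p=P_0\otimes1$. It is invariant under $\Gamma\times\Gamma$. The corner $p\cD p$ is abelian, so the ideal generated by $p$, being Morita equivalent to it, is nuclear. By \eqref{comm}, the quotient of $\cD$ by this ideal is a quotient of $\cA\otm\cA_r\otm\ell^\infty(\Gamma)$. Hence $\cD$ is nuclear.

Let $\dot\cD$ be the image of $\cD$ in $\rM(\cJ')/\cJ'$. Its center contains $\ell^\infty(\Gamma)/c_0(\Gamma)$. By bi-exactness, $\dot\cD\rtr(\Gamma\times\Gamma)$ is nuclear and maps to $\rM(\cJ')/\cJ'$. The equivariant homomorphism $A\ota A_r\to\dot\cD$ is min-bounded, by nuclearity of $A$ if $q=\pm1$, and by Lemma \ref{HSlem} if $q=0$. So $\Phi$ induces a nuclear $*$-homomorphism $C\to\rM(\cJ')/\cJ'$. Let $\Theta_1$ be a ucp lift.

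Apply Lemma \ref{glue} to $\Theta_1$, to the map $\Theta_2$ of Lemma \ref{entries}, and to the projections $1\otimes1_{F_n}$ for finite sets $F_n\uparrow\Gamma$. We obtain a ucp map on $C$ which agrees with multiplication modulo compact operators. Since $M_0$ is exact, it is locally reflexive. This is $({\rm AO})^+$.
\end{proof}

\section{Necessity of the conditions}\label{nec}

We complete the proof of Theorem \ref{main}. Assume that $M=\Gamma_q(H_\R)\rtimes\Gamma$ is bi-exact. Then so are $L\Gamma$ and $\Gamma$.

Following \cite{DKP23,DP23}, put $\|T\|_{\infty,1}=\sup|\langle T\hat x,\hat z\rangle|$ for $T\in\B(L^2M)$, where $x,z$ run over the unit ball of $M$. Let $\K^{\infty,1}$ be the closure of the compact operators in $\B(L^2M)$ for this norm. It is a bimodule over $M$ and over $M'$. By definition, bi-exactness provides nets of ucp maps $\phi_i\colon M\to\mathbb M_{n_i}$ and $\psi_i\colon\mathbb M_{n_i}\to\B(L^2M)$ such that
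\begin{equation}\label{def}
[\psi_i(\mathbb M_{n_i}),M']\subset\K^{\infty,1},\qquad\|\psi_i\phi_i(x)-x\|_{\infty,1}\to0\quad(x\in M).
\end{equation}
(The convergence in \cite{DP23} is in the $M$-topology, which implies the one stated here.)

\begin{lem}
The representation $\pi$ satisfies {\rm (T)}.
\end{lem}
\begin{proof}
We may assume $\dim H=\infty$. Let $e_H$ be the projection onto $H=H\otimes\delta_e\subset L^2M$. For real unit vectors $\xi$, the distribution of $s(\xi)$ does not depend on $\xi$. By truncation, for each $\delta>0$ there is $c_\delta$ such that every $\xi$ in the unit ball of $H$ is within $\delta$ of some $\hat x_\xi$, where $x_\xi\in M$ and $\|x_\xi\|\le c_\delta$. It follows that $T\mapsto e_HTe_H$ is continuous from $\|\cdot\|_{\infty,1}$ to the operator norm on bounded sets.

This compression also sends $\K^{\infty,1}$ into $\K(H)$. To see this, let $T\in\K^{\infty,1}$, and let $\xi_j,\eta_j$ be in the unit ball of $H$ with $\xi_j\to0$ weakly. Along a subsequence, $x_{\xi_j}$ converges weakly to some $x\in M$ with $\|x\|_2\le\delta$. We have $\langle T(\hat x_{\xi_j}-\hat x),\hat x_{\eta_j}\rangle\to0$, since this holds for compact operators. So $\limsup_j|\langle T\xi_j,\eta_j\rangle|=O(\delta)\|T\|$ along the subsequence, and $e_HTe_H$ is compact.

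Let $u_g\in M$ be the canonical unitaries and $v_g=Ju_gJ$. Then $e_Hu_gv_ge_H=\pi_g$. Fix a finite set $E\subset\Gamma$ and $\varepsilon>0$, and choose $i$ such that
$$\|e_H\psi_i\phi_i(u_g)v_ge_H-\pi_g\|<\varepsilon\qquad(g\in E).$$
Extend $\phi_i|_{C^*_\lambda(\Gamma)}$ to $\B(\ell^2(\Gamma))$ and approximate it by normal ucp maps. In this way we find a finite set $F\subset\Gamma$ and a ucp map $\phi'\colon\B(\ell^2(F))\to\mathbb M_{n_i}$ for which the same inequalities hold with $\phi'(1_F\lambda_g1_F)$ in place of $\phi_i(u_g)$. Define
$$\Psi\colon\B(\ell^2(F))\to\B(H),\qquad\Psi(e_{s,t})=e_Hv_s\,\psi_i\phi'(e_{s,t})\,v_t^*e_H .$$
Its Choi matrix is positive, so it is completely positive. By \eqref{def} and $v_{gt}v_t^*=v_g$,
$$\Psi(1_F\lambda_g1_F)-e_H\psi_i\phi'(1_F\lambda_g1_F)v_ge_H\in\K(H)\qquad(g\in\Gamma).$$
In particular $\Psi$ is unital modulo $\K(H)$. Thus $\lambda_g\mapsto\pi_g+\K(H)$ extends to a nuclear ucp map on $C^*_\lambda(\Gamma)$, and the Choi--Effros theorem gives (T).
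\end{proof}

\begin{lem}
If $q\in\{0,1\}$, then $\pi$ satisfies {\rm (W)}.
\end{lem}
\begin{proof}
Suppose that a subgroup $\Sigma$ preserves a nonzero finite dimensional subspace of $H$. Then it preserves a nonzero finite dimensional subspace of $H_\R$, say with orthonormal basis $\xi_1,\dots,\xi_d$. The operator $\sum_js(\xi_j)^2$ is $\Sigma$-invariant. Its distribution is chi-square or free Poisson with parameter $d\ge1$, and has no atoms. So $L\Sigma$ commutes with a diffuse subalgebra of the solid algebra $M$, and $\Sigma$ is amenable.
\end{proof}

\begin{lem}
If $q=0$, then $\pi$ satisfies {\rm (HS)}.
\end{lem}
\begin{proof}
Let $T$ be the weak limit of $\pi_h$ along a free ultrafilter $\omega$. The state $\Lambda(y)=\lim_{h\to\omega}\langle y\hat u_h,\hat u_h\rangle$ on $\B(L^2M)$ is bounded by $\|\cdot\|_{\infty,1}$ and vanishes on $\K^{\infty,1}$. For $y=\sum_kc_k\otimes b_k\in\mathbb M_{n_i}\otimes M'$, \eqref{def} gives
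$$\sum_{k,l}\Lambda(\psi_i(c_k^*c_l)b_k^*b_l)=\sum_{k,l}\Lambda(b_k^*\psi_i(c_k^*c_l)b_l)\ge0 .$$
So $a\otimes b\mapsto\Lambda(\psi_i\phi_i(a)b)$ is a state on $M\otm M'$. Passing to the limit, $a\otimes b\mapsto\Lambda(ab)$ is min-bounded; compare \cite{DP23}. Its restriction to $A\ota A_r$ is the state $\psi$ in \eqref{psi}.

Suppose $\|T\|_2>1$, allowing the value $\infty$. Take the singular value decomposition of a large finite dimensional compression of $T$. It gives finite orthonormal systems $(\xi_j)$ and $(\eta_j)$ in $H_\R$ with $\langle T\eta_j,\xi_l\rangle=\delta_{jl}t_j$ and $t:=(\sum_jt_j^2)^{1/2}>1$. For a word $w=(j_1,\dots,j_k)$, put $t_w=t_{j_1}\cdots t_{j_k}$, and consider the Wick product
$$a_w=\sum_{m=0}^k\ell(\xi_{j_1})\cdots\ell(\xi_{j_m})\ell(\xi_{j_{m+1}})^*\cdots\ell(\xi_{j_k})^*\in A .$$
Define $b_w\in A_r$ in the same way from the $r(\eta_j)$. Then $a_w^*\Omega=\xi_{j_k}\otimes\cdots\otimes\xi_{j_1}$ and $b_w\Omega=\eta_{j_k}\otimes\cdots\otimes\eta_{j_1}$. Hence $x_k=\sum_wt_w\,a_w\otimes b_w$ satisfies $\psi(x_k)=t^{2k}$.

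On the other hand, $x_k$ is a sum of $(k+1)^2$ products of $k$ operators. Each of these operators has the form $\sum_jt_j\ell(\xi_j)\otimes y_j$ with contractions $y_j$, or is the adjoint of one. Its norm is at most $t$, since the $\ell(\xi_j)$ are isometries with orthogonal ranges. This yields the Haagerup type inequality $\|x_k\|_{\min}\le(k+1)^2t^k$. So $t^{2k}\le(k+1)^2t^k$ for all $k$, which contradicts $t>1$.
\end{proof}

Together with Theorem \ref{suff}, these lemmas prove Theorem \ref{main}.

\section{Examples}\label{examples}

\begin{cor}
Let $\Gamma$ be bi-exact, let $\pi$ be an orthogonal representation on $H_\R$, and put $M_q=\Gamma_q(H_\R)\rtimes\Gamma$.
\begin{enumerate}
\item If $\pi\prec\lambda$, then $M_1$ and $M_{-1}$ are bi-exact, and so is $M_0$ when $\pi$ is mixing. If $\pi\cong\pi^{\oplus\infty}$ and one of the three algebras is bi-exact, then $\pi\prec\lambda$.
\item Let $\pi$ be the permutation representation of a countable $\Gamma$-set $X$. Then $M_0$, the algebra of the free wreath product $(\ast_X\Z)\rtimes\Gamma$, is bi-exact if and only if all point stabilizers are amenable and the stabilizers of any two distinct points have finite intersection.
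\item If $\Gamma$ is infinite abelian, then $M_0$ is bi-exact if and only if $\pi$ is the sum of a mixing representation and one of dimension at most $1$.
\end{enumerate}
\end{cor}
\begin{proof}
1. Only the last statement needs comment. In infinite multiplicity, the norm and the essential norm agree on $\pi(\C\Gamma)$, so (T) forces $\pi\prec\lambda$.

2. Condition (W) makes the stabilizers amenable, and amenable stabilizers give $\pi\prec\lambda$. The cluster points of $\pi_g$ are partial injections of $X$. One of them has at least two points in its domain exactly when some two distinct points have an infinite common stabilizer.

3. Conditions (T) and (W) are automatic. Under (HS), cluster points are compact and commute with $\pi$, so they vanish on the weakly mixing part. That part is therefore mixing. The identity of the almost periodic part is a cluster point, so this part has dimension at most $1$. The converse is clear.
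\end{proof}

For $\Gamma=\Z$, item 3 singles out exactly the class for which strong solidity was proved in \cite{HS11,Ra15}.

\begin{exa}
Let $\Gamma=\mathbb F_n$ with $2\le n<\infty$, and let $(\pi,\xi)$ be the real GNS representation of $g\mapsto r^{|g|}$, where $0<r<1$. It is mixing, and it is not tempered when $r>(2n-1)^{-1/2}$ \cite{Ha79}. For $g\ne e$, let $g'$ be $g$ with its last letter removed. The vectors
$$e_e=\xi,\qquad e_g=(1-r^2)^{-1/2}(\pi_g\xi-r\pi_{g'}\xi)$$
form an orthonormal basis, and for each $h$ we have $\pi_he_g=e_{hg}$ for all but finitely many $g$; compare \cite{PS86}. So $\pi$ is a finite rank perturbation of $\lambda$ and satisfies (T).

Consequently all three crossed products are bi-exact for every $r<1$. For $r>(2n-1)^{-1/2}$, none of the crossed products of $\pi^{\oplus\infty}$ is bi-exact. In particular, bi-exactness is not determined by the weak equivalence class of $\pi$.
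\end{exa}

\begin{exa}
The lift in (T) cannot be omitted. By \cite{HT05}, $\mathbb F_2$ has finite dimensional representations $\pi_k$ with $\|\pi_k(f)\|\to\|\lambda(f)\|$ for all $f\in\C\mathbb F_2$. For $\pi=\bigoplus_k(\pi_k\oplus\overline{\pi}_k)$, the map $\lambda_g\mapsto\pi_g+\K(H)$ extends to $C^*_\lambda(\mathbb F_2)$. However, a limit of the normalized traces of the summands is an invariant singular state. So (T) fails by Theorem \ref{amen}.
\end{exa}

\begin{rem}\label{final}
We close by comparing with other work and indicating what is not covered.
\begin{itemize}
\item Boutonnet \cite{Bo12} proved solidity results for Gaussian and tracial Bogoljubov actions by deformation/rigidity, assuming a tempered tensor power and a mixing condition. Item 1 of Theorem \ref{suff} needs no mixing and allows non-tracial states. It requires exactness and (T), so it does not contain his results.
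\item Bi-exactness of amalgamated free products over mixing amenable subalgebras is studied in \cite{TY25,KY26}. For $q=0$, the threshold (HS) also decides the non-mixing cases.
\item We do not treat the free wreath products of \cite{HIK21} with general bi-exact lamps. For an extension to graph-wreath products with finite stabilizers, see \cite{Ho26}.
\item For $0<|q|<1$ and infinite dimensional $H_\R$, the algebra $\Gamma_q(H_\R)$ is not bi-exact \cite{Ca23,DP23}. Hence none of its crossed products by trace preserving actions is bi-exact.
\item In the non-tracial setting we prove only that the conditions are sufficient.
\end{itemize}
\end{rem}

\end{document}
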